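\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{{\bf e}}
\newcommand{\bE}{{\bf E}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathbb U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sV}{\mathsf V}
\newcommand{\pot}{L^2_{\rm pot}}
\newcommand{\potG}{L^2_{{\rm pot},\Gamma}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Homogenization of a biomechanical model of random plant tissues\\ without a velocity cut-off}
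\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize a model of a plant tissue with randomly distributed cells, in which Biot's equations in the cell walls and the Stokes equations inside the cells are coupled with reaction-diffusion-convection equations for pectins and calcium. In earlier work the convective velocity was replaced by a bounded function of the fluid velocity. We remove this cut-off. The main tool is a Morrey estimate for the fluid velocity, uniform in the cell size, which follows from the H\"older regularity of the pore pressure. An example shows that the Morrey exponent required of the initial velocity cannot be lowered below one. When the cut-off is kept, data of finite energy are allowed. We also correct the formula for the effective convective velocity and justify the periodization method for the full nonlinear problem.
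\end{abstract}

\section{Introduction}

The shape of a plant organ results from the balance between the pressure in its cells and the stiffness of their walls. This stiffness changes in time. Calcium binds pectin into load-bearing cross-links, mechanical stresses break the links, and the water moving through the tissue carries the calcium. Since cells vary in size and shape, a description on the scale of an organ has to be derived from a random microstructure.

A cell-scale model of these processes was introduced by Piatnitski and Ptashnyk, who homogenized it for periodic tissues in \cite{PP17} and for stationary ergodic tissues in \cite{PP20}. Their work is our starting point. A model with a one-way coupling between chemistry and elasticity was studied in \cite{JMN}, and a locally periodic model without fluid flow in \cite{Pt26}. For randomly perforated media, extension operators under weak geometric conditions were constructed in \cite{Heida}, and quantitative results for linear scalar equations were obtained in \cite{BCCV,BDG}.

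In \cite{PP17,PP20} the convective flux of calcium is $\cG(v)c$, where $v$ is the fluid velocity and $\cG$ is bounded. Both papers describe this boundedness as essential, and it excludes the physical flux $vc$. The difficulty is that water crosses the cell membranes, while calcium is not convected in the walls. Hence the drift is not divergence free, and the energy controls it only in $L^2$, which is supercritical in three dimensions.

In this paper we allow every Lipschitz function $\cG$, in particular $\cG(v)=v$. For compatible data we prove that
\[
\int_{B_r(x)\cap G_f^\ve}|v^\ve(t)|^2dx\le Cr^{1+2\alpha},\qquad \alpha>0,
\]
uniformly in the cell size $\ve$ and in the realisation. This bound is subcritical. It gives uniform $L^\infty$ bounds for the concentrations, and homogenization follows. For bounded $\cG$ we need only data of finite energy, and the memory kernel need not vanish at the origin. We also find that the effective velocity of \cite{PP20} has to be corrected (Remark~\ref{rem:drift}). Finally, we show that the macroscopic solutions computed from a large periodized sample converge to the true ones. Periodization was justified for linear elliptic equations in \cite{BP}, and its justification for the present model was posed as a problem in \cite{PP20}.

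Morrey bounds for the gradient of a potential, derived from De Giorgi's theorem, are familiar from the thermistor problem \cite{YL,LY}. Here such a bound has to be uniform in a perforated domain, and the pressure is itself driven by the cell flows. We close the estimate with the smoothing of the Stokes semigroup in each cell. We use the two-scale convergence of \cite{ZP}, and the weighted energy argument for strong convergence comes from \cite{PP17,PP20}.

One point remains open. If the stiffness responds to the cross-link density without saturation, we prove convergence for as long as the macroscopic density stays bounded. We show that it does so for all time for two classes of kinetics, but we do not know this in general (Remark~\ref{rem:life}).

The paper is organised as follows. The model and the results are stated in Sections~\ref{s:model} and~\ref{s:main}. Section~\ref{s:apriori} contains the a priori estimates and Section~\ref{s:conv} the compactness results. The macroscopic equations are derived in Sections~\ref{s:mech}--\ref{s:chem} and studied in Section~\ref{s:well}. Periodization is treated in Section~\ref{s:per}.

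\section{Microscopic model}\label{s:model}

Let $(\Omega,\mathcal F,\mathcal P)$ be a probability space with expectation $\E$ and separable $L^2(\Omega)$, and let $\T_y$, $y\in\R^3$, be an ergodic measure preserving dynamical system. Fix $\Omega_f\subset\Omega$ with $0<\mathcal P(\Omega_f)<1$ and put $\Omega_e=\Omega\setminus\Omega_f$. The components $Q$ of $\{y:\T_y\omega\in\Omega_f\}$ are the cells. A stationary part $\widetilde\Gamma(\omega)$ of their boundaries is impermeable to calcium. As usual, objects constructed cell by cell are understood to be translation invariant and measurable in $\omega$. We write $\Pi_\tau\eta=\eta-(\eta\cdot n)n$.

\begin{assumption}\label{as1}
The following holds almost surely, with deterministic constants.
\begin{enumerate}
\item The cells are uniformly Lipschitz domains with connected boundaries and bounded diameters, at mutual distances at least $d_0>0$.
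\item The area of $\partial Q\setminus\widetilde\Gamma(\omega)$ is bounded below by a positive constant.
\item There are $\eta_Q\in H^1(Q)^3$ with $\|\eta_Q\|_{H^1}\le C$, $\Pi_\tau\eta_Q=0$ on $\partial Q$, and $\int_{\partial Q}\eta_Q\cdot n=1$.
\end{enumerate}
\end{assumption}

Condition 3 holds if each membrane contains a $C^2$ patch of fixed size and bounded curvature. The connectedness of $\partial Q$ and conditions 2 and 3 are not listed in \cite{PP20}. They are the properties that make the walls connected and give the cells and the walls the same limit concentration and pressure.

Let $G\subset\R^3$ be a bounded Lipschitz domain, $G_T=(0,T)\times G$, and $0<\ve\le1$. As in \cite{PP17}, cells do not meet $\partial G$. Namely, $G_f^\ve$ is the union of the sets $\ve Q\subset G$ at distance at least $\ve d_0$ from $\partial G$. We put $G_e^\ve=G\setminus\overline{G_f^\ve}$, $\Gamma^\ve=\partial G_f^\ve$ and $\widetilde\Gamma^\ve=\Gamma^\ve\cap\ve\widetilde\Gamma(\omega)$. The normal $n$ points out of $G_e^\ve$. The symbols $\chi_e,\chi_f$ denote the indicators of the two phases, both in $\Omega$ and in $G$. Norms and scalar products are those of $L^2$ unless stated otherwise, and a subscript indicates the domain.

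The densities $b=(b_1,b_2,b_3)$ of the two pectins and of the cross-links, and the calcium concentration $c$, satisfy
\begin{equation}\label{chem}
\begin{aligned}
&\partial_tb=\dv(D_b(b_3)\nabla b)+g_b(c,b,\e(u)),\quad \partial_tc=\dv(D_e(b_3)\nabla c)+g_e(c,b,\e(u))&&\text{in }G_e^\ve,\\
&\partial_tc=\dv(D_f\nabla c-\cG(v)c)+g_f(c)&&\text{in }G_f^\ve,\\
&D_b\nabla b\cdot n=\ve R(b)&&\text{on }\Gamma^\ve,\\
&D_b\nabla b\cdot n=F_b(b),\quad D_e\nabla c\cdot n=F_c(c)&&\text{on }\partial G.
\end{aligned}
\end{equation}
Both $c$ and its normal flux are continuous across $\Gamma^\ve\setminus\widetilde\Gamma^\ve$, and the flux vanishes on either side of $\widetilde\Gamma^\ve$. The wall displacement $u$, with strain $\e(u)$, the pore pressure $p$ and the fluid velocity $v$ (denoted $\partial_tu_f$ in \cite{PP20}) satisfy
\begin{equation}\label{mech}
\begin{aligned}
&\rho_e\partial_t^2u-\dv(\bE^\ve(\xi)\e(u))+\nabla p=0,\quad\rho_p\partial_tp-\dv(K^\ve\nabla p-\partial_tu)=0&&\text{in }G_e^\ve,\\
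&\rho_f\partial_tv-\ve^2\mu\dv\e(v)+\nabla p_f=0,\quad\dv v=0&&\text{in }G_f^\ve,\\
&(\bE^\ve(\xi)\e(u)-pI)n=(\ve^2\mu\e(v)-p_fI)n,\quad n\cdot(\ve^2\mu\e(v)-p_fI)n=-p&&\text{on }\Gamma^\ve,\\
&\Pi_\tau\partial_tu=\Pi_\tau v,\quad(\partial_tu-K^\ve\nabla p)\cdot n=v\cdot n&&\text{on }\Gamma^\ve,\\
&\bE^\ve(\xi)\e(u)n=F_u,\quad(K^\ve\nabla p-\partial_tu)\cdot n=F_p&&\text{on }\partial G.
\end{aligned}
\end{equation}
Here $\rho_e,\rho_p,\rho_f,\mu,D_f$ are positive constants, $\bE^\ve(\xi)=\widetilde\bE(\T_{x/\ve}\omega,\xi)$, $K^\ve=\widetilde K(\T_{x/\ve}\omega)$, and
\[
\xi(t,x)=\int_0^t\kappa(t-s)\,h(b_3(s,x))\,ds .
\]
In \cite{PP20} one has $h(s)=s$. A bounded $h$ describes a saturating response.

For triples $\Phi=(\phi,\eta,\psi)$ we use the spaces
\[
\sD=\{\Phi\in L^2(G_e^\ve)^3\times H^1(G_f^\ve)^3\times H^1(G_e^\ve):\dv\eta=0\},\qquad
\sV=\{\Phi\in\sD:\phi\in H^1,\ \Pi_\tau\phi=\Pi_\tau\eta\text{ on }\Gamma^\ve\},
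\]
with $\|\Phi\|_\sD^2=\|\phi\|^2+\|\eta\|^2+\ve^2\|\nabla\eta\|^2+\|\psi\|_{H^1}^2$ and $\|\Phi\|_\sV^2=\|\Phi\|_\sD^2+\|\nabla\phi\|^2$. Let $\sH\supset\sD$ be the closure of $\sV$ in $L^2$ with the weights $\rho_e,\rho_f,\rho_p$. For $Y=(w,v,p)$ put
\[
d(Y,\Phi)=\ve^2\mu(\e(v),\e(\eta))_{G_f^\ve}+(K^\ve\nabla p,\nabla\psi)_{G_e^\ve}+(\nabla\bar p,\chi_e\phi+\chi_f\eta)_G-(\chi_ew+\chi_fv,\nabla\bar\psi)_G .
\]
A bar denotes an extension to $H^1(G)$. The value of $d$ does not depend on the extension, because $v$ and $\eta$ are solenoidal. The weak form of \eqref{mech}, with $w=\partial_tu$, is
\begin{equation}\label{weak}
\frac d{dt}(Y,\Phi)_\sH+(\bE\,\e(u),\e(\phi))+d(Y,\Phi)=(F_u,\phi)_{\partial G}+(F_p,\psi)_{\partial G}\quad\text{for all }\Phi\in\sV,
\end{equation}
where $\bE=\bE^\ve(\xi)$, $u=u_0^\ve+\int_0^tw$ and $Y(0)=Y_0^\ve=(w_0^\ve,v_0^\ve,p_0^\ve)$. Let $\cW_b=H^1(G_e^\ve)$, and let $\cW_c$ consist of the functions which are $H^1$ in each phase and have equal traces on $\Gamma^\ve\setminus\widetilde\Gamma^\ve$.

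\begin{definition}
A weak solution on $(0,T)$ consists of $Y\in L^\infty(0,T;\sH)\cap L^2(0,T;\sD)$ with $\int_0^tY\in L^\infty(0,T;\sV)$ satisfying \eqref{weak}, and of bounded non-negative $b\in L^2(0,T;\cW_b)^3$, $c\in L^2(0,T;\cW_c)$ satisfying \eqref{chem} with test functions in $\cW_b$, $\cW_c$ and initial values $b_0,c_0$.
\end{definition}

\begin{assumption}\label{as2}
\begin{itemize}
\item[\bf A1.] $D_e$ and the entries of the diagonal matrix $D_b$ are continuous and lie between two positive constants.
\item[\bf A2.] For $\xi\ge0$ the tensor $\widetilde\bE$ has the usual symmetries and is uniformly positive definite. It is bounded together with its first two $\xi$-derivatives. The functions $\kappa\in C^2[0,\infty)$ and $h$ are non-negative, and $h$ is Lipschitz.
\item[\bf A3.] $\widetilde K$ is bounded and uniformly positive definite.
\item[\bf A4.] $\cG:\R^3\to\R^3$ is Lipschitz.
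\item[\bf A5.] For $s\ge0$ and $r\in\R_+^3$ we have $|g_b(s,r,A)|+|g_e(s,r,A)|\le C(1+s+|r|)(1+|A|)$. For $s,|r|\le M$ both functions are $C_M$-Lipschitz in $A$ and $C_M(1+|A|)$-Lipschitz in $(s,r)$, and $g_b$ is $C_M$-Lipschitz in $s$. The functions $g_f,F_c,R,F_b$ are locally Lipschitz with linear growth. Moreover $g_{b,j},R_j,F_{b,j}\ge0$ if $r_j=0$, and $g_e,g_f,F_c\ge0$ if $s=0$.
\item[\bf A6.] $b_0,c_0$ are bounded and non-negative, and $\|u_0^\ve\|_{H^1}+\|Y_0^\ve\|_\sH\le C$. For every $T$ we have $F_u\in H^1(0,T;L^2(\partial G))^3$ and $F_p\in L^2(0,T;L^2(\partial G))$.
\end{itemize}
In addition, at least one of the following holds.
\begin{itemize}
\item[\bf(a)] $\cG$ is bounded.
\item[\bf(b)] $\kappa(0)=0$, $F_u\in H^2(0,T;L^2(\partial G))^3$, and $F_p\in H^1(0,T;L^2(\partial G))\cap L^\infty(0,T;L^{q_0}(\partial G))$ with $q_0>2$. The data are compatible, that is, $\|Y_0^\ve\|_\sV\le C$ and
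\begin{equation}\label{compat}
\big|(\bE^\ve(0)\e(u_0^\ve),\e(\phi))+d(Y_0^\ve,\Phi)-(F_u(0),\phi)_{\partial G}-(F_p(0),\psi)_{\partial G}\big|\le C\|\Phi\|_\sH\quad\text{on }\sV.
\end{equation}
For some $\lambda>1$, all $x$ and all $\ve\le r\le1$,
\begin{equation}\label{v0}
\int_{B_r(x)\cap G_f^\ve}\big(|v_0^\ve|^2+\ve^2|\nabla v_0^\ve|^2\big)\le Cr^\lambda .
\end{equation}
\end{itemize}
\end{assumption}

The coefficients and data of \cite{PP20} fall under (a). Condition \eqref{compat} says that $\partial_tY(0)$ is bounded in $L^2$. Condition \eqref{v0} holds with $\lambda=2$ if $v_0^\ve$ is the restriction of a fixed $H^1(G)$ field. Both hold for a loaded tissue at rest, where $w_0^\ve=0$, $v_0^\ve=0$ and, for given $f_u,f_p\in L^2(G)$ and all $\phi,\psi\in H^1(G_e^\ve)$,
\begin{equation}\label{rest}
\begin{aligned}
(\bE^\ve(0)\e(u_0^\ve),\e(\phi))+(u_0^\ve,\phi)&=(f_u,\phi)+(F_u(0),\phi)_{\partial G},\\
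(K^\ve\nabla p_0^\ve,\nabla\psi)+(p_0^\ve,\psi)&=(f_p,\psi)+(F_p(0),\psi)_{\partial G}.
\end{aligned}
\end{equation}

\section{Main results}\label{s:main}

Let $\nabla_\omega$ be the stochastic gradient and $\pot$ the closure of its range. For a cell $Q$ put
\[
V_Q=\{\eta\in H^1(Q)^3:\dv\eta=0,\ \Pi_\tau\eta=0\text{ on }\partial Q\},\qquad X_Q=\{\psi\in H^1(Q):\psi=0\text{ on }\partial Q\setminus\widetilde\Gamma\}.
\]
Let $\cV$, respectively $\mathcal X$, be the space of $z\in L^2(\Omega)$ which vanish on $\Omega_e$, whose realisations belong to $V_Q$, respectively $X_Q$, on every cell, and whose cellwise gradient $\nabla_\omega z$ lies in $L^2(\Omega)$. Let $\potG$ be the closure of $\pot+\nabla_\omega\mathcal X$, and put $D=D_e(b_3)\chi_e+D_f\chi_f$. For a symmetric matrix $A$, a vector $a$ and $z\in\cV$ the cell problems are
\begin{equation}\label{cell}
\begin{aligned}
&\U(\xi)A\in\chi_e\big(A+(\pot)^3_{\rm sym}\big),&&\E[\widetilde\bE(\xi)\U(\xi)A:\zeta]=0&&\text{for all }\zeta\in(\pot)^3,\\
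&P(a,z)\in a+\pot,&&\E[(\chi_e\widetilde KP-z)\cdot\zeta]=0&&\text{for all }\zeta\in\pot,\\
&N_b^j\in e_j+\pot,&&\E[\chi_eN_b^j\cdot\zeta]=0&&\text{for all }\zeta\in\pot,\\
&N^j\in e_j+\potG,&&\E[DN^j\cdot\zeta]=0&&\text{for all }\zeta\in\potG .
\end{aligned}
\end{equation}
The effective quantities are
\begin{equation}\label{eff}
\begin{aligned}
&\bE^{\rm hom}(\xi)A=\E[\widetilde\bE(\xi)\U(\xi)A],&&A^{\rm hom}_{ij}=\E[\chi_eN_b^i\cdot N_b^j],\\
&D^{\rm eff}_{ij}(b_3)=\E[DN^i\cdot N^j],&&u^{\rm eff}_j=\E[\chi_f\cG(v)\cdot N^j].
\end{aligned}
\end{equation}
Let $\vartheta_e=\E\chi_e$ and $\vartheta_f=\E\chi_f$. Let $s_\Gamma$ equal $|\partial Q|/|Q|$ on each cell and zero elsewhere, so that $\vartheta_\Gamma=\E s_\Gamma$ is the specific area of the membranes.

The limit fluid velocity is $v=\partial_tu+z$ with $z(t,x)\in\cV$. With $P=P(\nabla p,z)$, the macroscopic equations in $G_T$ are
\begin{equation}\label{Mmech}
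\begin{aligned}
&\vartheta_e\rho_e\partial_t^2u+\rho_f\partial_t\E[\chi_fv]-\dv(\bE^{\rm hom}(\xi)\e(u))+\nabla p=0,\\
&\vartheta_e\rho_p\partial_tp-\dv\big(\E[\chi_e\widetilde KP-z]-\partial_tu\big)=0,\\
&\E\big[\rho_f\partial_tv\cdot\eta+\mu\,\e_\omega(z):\e_\omega(\eta)+P\cdot\eta\big]=0\qquad\text{for all }\eta\in\cV,
\end{aligned}
\end{equation}
\begin{equation}\label{Mchem}
\begin{aligned}
&\vartheta_e\partial_tb_j-\dv(D_b^{jj}(b_3)A^{\rm hom}\nabla b_j)=\E[\chi_eg_{b,j}(c,b,\U(\xi)\e(u))]+\vartheta_\Gamma R_j(b),\\
&\partial_tc-\dv(D^{\rm eff}(b_3)\nabla c-u^{\rm eff}c)=\E[\chi_eg_e(c,b,\U(\xi)\e(u))]+\vartheta_fg_f(c).
\end{aligned}
\end{equation}
On $\partial G$ the normal components of the four expressions under the divergence equal $F_u$, $F_p$, $F_{b,j}(b)$ and $F_c(c)$.

Weak solutions are defined as before, with $\cW_b=\cW_c=H^1(G)$. System \eqref{Mmech} is \eqref{weak} for $Y=(w,z,p)$, with $\bE=\bE^{\rm hom}(\xi)$ and
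\begin{gather*}
\sV^0=H^1(G)^3\times L^2(G;\cV)\times H^1(G),\qquad\sD^0=L^2(G)^3\times L^2(G;\cV)\times H^1(G),\\
\|Y\|_{\sH^0}^2=\int_G\vartheta_e\rho_e|w|^2+\rho_f\E[\chi_f|w+z|^2]+\vartheta_e\rho_pp^2,\\
d^0(Y,\Phi)=\int_G\mu\E[\e_\omega(z):\e_\omega(\eta)]+\E[P\cdot(\phi+\eta)]+\big(\E[\chi_e\widetilde KP-z]-w\big)\cdot\nabla\psi,
\end{gather*}
where $\sH^0$ is the completion of $\sV^0$. The second cell problem gives
\begin{equation}\label{d0}
d^0(Y,Y)=\int_G\E\big[\mu|\e_\omega(z)|^2+\chi_e\widetilde KP\cdot P\big].
\end{equation}

Typical realisations, which have full measure, and two-scale convergence are defined in Section~\ref{s:conv}. We say that \emph{the data converge} if $\bar u_0^\ve\rightharpoonup u_0$ in $H^1(G)$ and, for some $Y_0=(w_0,z_0,p_0)\in\sH^0$,
\[
\big(\chi_e\e(u_0^\ve),\chi_ew_0^\ve,\chi_fv_0^\ve,\chi_ep_0^\ve\big)\to\big(\U(0)\e(u_0),\chi_ew_0,\chi_f(w_0+z_0),\chi_ep_0\big)\quad\text{strongly two-scale}.
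\]
This holds for \eqref{rest}. By \cite[Remark 2.1]{PP20} it also holds for the data used there, provided that $z_0$ lies in the $L^2$-closure of $\cV$. The proviso is automatic for piecewise $C^2$ cells, since $V_Q$ is then dense in the solenoidal $L^2$ fields.

\begin{theorem}\label{th1}
Let Assumptions~\ref{as1} and~\ref{as2} hold, let $h$ be bounded, and let $T<\infty$.
\begin{itemize}
\item[(i)] The microscopic problem has a weak solution on $(0,T)$. Every weak solution satisfies $0\le b_j^\ve,c^\ve\le C$ and
\begin{equation}\label{morrey}
\int_{B_r(x)\cap G_f^\ve}|\cG(v^\ve(t))|^2\le Cr^{1+2\alpha}\qquad(x\in\overline G,\ r\le1,\ \text{a.e. }t),
\end{equation}
with $\alpha>0$ and $C$ independent of $\ve$ and $\omega$.
\item[(ii)] Let $\omega$ be typical and let the data converge. Then every sequence of solutions with $\ve\to0$ has a subsequence which converges to a weak solution of \eqref{Mmech}--\eqref{Mchem}. More precisely, $(\bar u^\ve,\bar p^\ve,\bar b^\ve,c^\ve)\to(u,p,b,c)$ in $L^2(G_T)$, and strongly two-scale
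\begin{equation}\label{strong}
\chi_e\e(u^\ve)\to\U(\xi)\e(u),\quad\chi_e\nabla p^\ve\to\chi_eP,\quad\chi_fv^\ve\to\chi_fv,\quad\ve\chi_f\e(v^\ve)\to\e_\omega(z).
\end{equation}
\end{itemize}
\end{theorem}

For general $h$, let $T_*$ be the supremum of those $T$ for which one constant bounds $b_3$ for all macroscopic solutions on all intervals $(0,T')$ with $T'\le T$.

\begin{theorem}\label{th2}
Let Assumptions~\ref{as1} and~\ref{as2} hold, let $\omega$ be typical, and let the data converge.
\begin{itemize}
\item[(i)] We have $T_*>0$. For every $T<T_*$ the conclusions of Theorem~\ref{th1} hold for all sufficiently small $\ve$.
\item[(ii)] We have $T_*=\infty$ if $g_{b,3},R_3,F_{b,3}\le C(1+r_3)$. The same is true if $D_b$ is constant, $F_{b,j}\le C$, and $g_{b,1}$, $g_{b,3}$ and $g_{b,2}+2g_{b,3}$ are at most $C(1+|r|)$.
\item[(iii)] Suppose that {\bf(b)} holds and that $D_b,D_e$ are locally Lipschitz. Suppose also that either $D_b$ is constant, or $\partial G\in C^1$ and $b_0\in W^{1,\infty}(G)^3$. Then the macroscopic solution is unique, and the whole family converges.
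\end{itemize}
\end{theorem}

The second condition in (ii) expresses that a broken cross-link releases two pectin monomers and that the formation rate saturates in the calcium concentration, cf.\ \cite{PP17,Pt26}.

For $L<\infty$ the \emph{periodized tissue} is built as follows. Keep the cells of $\omega$ that lie in $(-L/2,L/2)^3$ at distance at least $d_0$ from its boundary, keep the coefficients in this cube, and extend periodically. The result is an ergodic medium on a torus, and it satisfies Assumption~\ref{as1} with the same constants.

\begin{theorem}\label{th3}
Let Assumptions~\ref{as1} and~\ref{as2} hold with the initial data \eqref{rest}, and let $\omega$ be typical. Let $h$ be bounded or $T<T_*$. For large $L$, the macroscopic problem of the periodized tissue has a solution $(u^L,p^L,b^L,c^L)$ on $(0,T)$. Every sequence of such solutions with $L\to\infty$ has a subsequence which converges in $L^2(G_T)$ to a solution of \eqref{Mmech}--\eqref{Mchem}. If that solution is unique, the whole family converges.
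\end{theorem}

Without the cut-off, finite energy is not enough for the bounds of Theorem~\ref{th1}.

\begin{proposition}\label{sharp}
Let $\cG(v)=v$. There are a periodic tissue and data with $\|u_0^\ve\|_{H^1}+\|Y_0^\ve\|_\sV\to0$ for which $\|c^\ve\|_{L^\infty(G_T)}\to\infty$. They satisfy Assumption~\ref{as2}{\bf(b)}, except that \eqref{v0} holds for every $\lambda<1$ instead of some $\lambda>1$.
\end{proposition}

\begin{remark}\label{rem:drift}\rm
In \cite[Section 3]{PP20} the effective velocity is $\E[\chi_f(\cG(v)-D_fZ)]$, where $\chi_f(\cG(v)-D_fZ)$ is orthogonal to $\pot$. The cells are bounded and separated, so some $\zeta\in\pot$ equals $e_j$ on $\Omega_f$. That expression therefore vanishes identically. The velocity \eqref{eff} need not vanish: if $D_e=D_f$ and $\widetilde\Gamma=\emptyset$, it equals $\E[\chi_f\cG(v)]$.
\end{remark}

\begin{remark}\label{rem:life}\rm
In \cite{PP20} convergence is stated for $h(s)=s$ and every $T$, using the inequality $\partial_t\bE^\ve\le2\gamma\bE^\ve$ with a fixed $\gamma$ (see Section 7 there). This inequality requires a bound for $b_3^\ve$, while the bound for $b_3^\ve$ requires the energy estimate. We could not close this argument under A2 and A5 alone. If $b_3^\ve$ is uniformly bounded on $(0,T)$, as asserted in \cite[Lemma 4.2]{PP20}, then $h$ may be truncated and Theorem~\ref{th1}(ii) applies on $(0,T)$. We also do not claim uniqueness for merely continuous diffusion coefficients.
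\end{remark}

\section{A priori estimates}\label{s:apriori}

In this section $Q$ denotes a cell of $G_f^\ve$, and $Q'$ is its exterior collar of width $\delta\ve$, where $\delta$ is small and fixed. The collars are disjoint and connected, and they are uniformly Lipschitz after rescaling. We put $\|\eta\|_{1,Q}=\|\eta\|_Q+\ve\|\nabla\eta\|_Q$. Constants do not depend on $\ve$ or $\omega$.

\begin{lemma}\label{ext}
\begin{itemize}
\item[(i)] There is a linear extension $\phi\mapsto\bar\phi$ from $H^1(G_e^\ve)$ to $H^1(G)$ with $\|\bar\phi\|_Q\le C\|\phi\|_{Q'}$ and $\|\nabla\bar\phi\|_Q\le C\|\nabla\phi\|_{Q'}$. For vector fields also $\|\e(\bar\phi)\|_Q\le C\|\e(\phi)\|_{Q'}$.
\item[(ii)] If $c\in\cW_c$, then $\|c-\bar c\|_G\le C\ve\|\nabla c\|$. There is $\check c\in H^1(G)$, equal to $c$ in $G_f^\ve$, with $\|\check c\|\le C\|c\|$ and $\|\nabla\check c\|\le C\|\nabla c\|$.
\item[(iii)] There is a linear operator $\cL$ on $H^1(Q)^3$ with $\dv\cL\phi=0$, $\Pi_\tau\cL\phi=\Pi_\tau\phi$ on $\partial Q$, and
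\[
\|\cL\phi-\phi\|_{1,Q}\le C\ve\|\nabla\phi\|_Q,\qquad\|\cL\phi\|_Q\le C\|\phi\|_Q^{1/2}\|\phi\|_{1,Q}^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Rescale to $\ve=1$. For (i), subtract the $L^2(Q')$-projection onto the constants, or onto the rigid motions, apply Stein's extension, and add the projection back. The bounds follow from the inequalities of Poincar\'e and Korn, cf.\ \cite{ACDP,JKO}. For (ii), the function $c-\bar c$ belongs to $X_Q$, where Poincar\'e's inequality holds by Assumption~\ref{as1}.2. Extend it to $Q'$, cut it off there, and add $\bar c$.

For (iii), let $\cL\phi$ solve the stationary Stokes system in $Q$ with the boundary values $g=\phi-(\int_{\partial Q}\phi\cdot n)\eta_Q$, which have zero flux. This operator is bounded on $H^1$ and preserves constants, which gives the first bound. By \cite{FKV}, the solution satisfies $\|\cL\phi\|_Q\le C\|g\|_{\partial Q}$, with $C$ depending only on the Lipschitz character of $Q$. The trace inequality then gives the second bound.
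\end{proof}

Thus the inequalities of Sobolev and Korn, and the trace inequality on $\partial G$, hold uniformly in $G_e^\ve$. Apply (i) to the potential of a realisation of $a+\zeta$, where $\zeta\in\pot$. This yields $\zeta'\in\pot$, equal to $\zeta$ on $\Omega_e$, with
\[
|a|^2+\E|\zeta'|^2\le C\E[\chi_e|a+\zeta|^2],\qquad\E[z\cdot\zeta']=\E[z\cdot\zeta]\quad\text{for }z\in\cV .
\]
The analogous bound holds for symmetric gradients. Hence the problems \eqref{cell} are solvable, uniquely on $\Omega_e$, the macroscopic equations do not depend on the choice of solutions, and the effective tensors are uniformly positive. Differentiating the first cell problem shows that $\U$ and $\bE^{\rm hom}$ have bounded Lipschitz derivatives, with
\begin{equation}\label{dE}
\partial_\xi\bE^{\rm hom}A:A=\E[\partial_\xi\widetilde\bE\,\U A:\U A].
\end{equation}
In both the microscopic and the macroscopic spaces, $d$ is bounded on $\sD$, $d(Y,Y)\ge0$, and $d(Y,Y)+\|Y\|_\sH^2\ge C^{-1}\|Y\|_\sD^2$. The next lemma applies to both.

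\begin{lemma}\label{lin}
Let $\bE(t,x)$ be given and uniformly positive, with $\bE$ and $\partial_t\bE$ bounded.
\begin{itemize}
\item[(i)] Problem \eqref{weak} has a unique solution, even for $F_u\in H^1(0,T;(H^1)')$, and
\[
\|Y\|_{L^\infty\sH}+\|Y\|_{L^2\sD}+\|u\|_{L^\infty H^1}\le C\big(\|Y_0\|_\sH+\|u_0\|_{H^1}+\|F_u\|_{H^1(H^1)'}+\|F_p\|_{L^2L^2}\big).
\]
Put $\mathcal E=\frac12\|Y\|_\sH^2+\frac12(\bE\e(u),\e(u))$ and $\varrho(t)=(T-t)e^{-kt}$. Then
\begin{multline}\label{energy}
\int_0^T\Big[-\tfrac12\varrho'\|Y\|_\sH^2+\varrho\,d(Y,Y)-\tfrac12\big(\partial_t(\varrho\bE)\e(u),\e(u)\big)\Big]dt\\
=T\mathcal E(0)+\int_0^T\big[\varrho(F_p,p)_{\partial G}-\langle\partial_t(\varrho F_u),u-u_0\rangle\big]dt .
\end{multline}
\item[(ii)] Suppose that $\partial_t^2\bE$ is bounded and that the loads and data are as in {\bf(b)}. Then $\|\partial_tY\|_{L^\infty\sH}+\|Y\|_{L^\infty\sV}\le C$. The bound is linear in the norms of the data and the constant in \eqref{compat}.
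\item[(iii)] If $\bE_m\to\bE$ and $\partial_t\bE_m\to\partial_t\bE$ boundedly and in measure, with $\bE_m(0)=\bE(0)$, then $Y_m\to Y$ and $\e(u_m)\to\e(u)$ in $L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Galerkin approximations satisfy
\[
\mathcal E'+d(Y,Y)=\tfrac12(\partial_t\bE\,\e(u),\e(u))+\tfrac d{dt}\langle F_u,u\rangle-\langle\partial_tF_u,u\rangle+(F_p,p)_{\partial G}.
\]
Gronwall's lemma gives the estimate, and a weak limit is a solution.

Every solution satisfies this identity in the sense of distributions. To see it, mollify the equation in time and test with the mollified solution $Y_\delta\in\sV$. The only extra term is $(r_\delta,\partial_t\e(u_\delta))$, where $r_\delta=(\bE\e(u))_\delta-\bE\e(u_\delta)$. By Friedrichs' lemma $r_\delta\to0$ in $H^1_{\rm loc}(0,T;L^2)$, so the term disappears after an integration by parts.

The difference of two solutions, extended by zero to $t<0$, satisfies the identity across $t=0$ and therefore vanishes. Weak continuity gives $\mathcal E(0+)\ge\mathcal E(0)$, and the Galerkin approximation gives the reverse inequality. Multiplication by $\varrho$ now yields \eqref{energy}.

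(ii) Include $Y_0$ in the Galerkin basis. Then \eqref{compat} bounds $\partial_tY(0)$ in $\sH$. Differentiate the equation in time and test with $\partial_tY$. Integrate the terms $(\partial_t\bE\,\e(u),\e(\partial_tw))$ and $(\partial_tF_u,\partial_tw)_{\partial G}$ by parts in time. Gronwall's lemma bounds $\partial_tY$ in $L^\infty\sH\cap L^2\sD$ and $\e(w)$ in $L^\infty L^2$.

(iii) The solutions converge weakly, by uniqueness, so the right-hand sides of \eqref{energy} converge. For large $k$ we have $-\partial_t(\varrho\bE_m)\ge e^{-kt}\bE_m$. The left-hand sides are then uniformly positive quadratic forms whose coefficients converge in measure. Convergence of their values implies strong convergence.
\end{proof}

We turn to the Morrey estimate. Put $O_r=B_r(x)\cap G_e^\ve$, and let $H_r$ be the space of functions in $H^1(G_e^\ve)$ that vanish outside $B_r(x)$. By the inequalities of Sobolev and H\"older there is $r_0>0$ such that
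\begin{equation}\label{sob}
\|\psi\|_{L^6}+\|\bar\psi\|_{H^1(G)}\le C\|\nabla\psi\|\qquad\text{for }\psi\in H_r,\ r\le r_0 .
\end{equation}

\begin{lemma}\label{press}
There is $\alpha_0>0$ with the following property. Let $0<\alpha<\alpha_0$, and let $p\in H^1(G_e^\ve)$ satisfy $|(K^\ve\nabla p,\nabla\psi)|\le Nr^{1/2+\alpha}\|\nabla\psi\|$ for all $x\in\overline G$, $\ve\le r\le r_0$ and $\psi\in H_r$. Then
\[
\|\nabla p\|_{O_r}\le C(N+\|\nabla p\|)\,r^{1/2+\alpha}\qquad\text{for }\ve\le r\le1 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{ext}(i) and Poincar\'e's inequality in $G$ provide $\Lambda\ge2$ such that, for $r\ge\Lambda\ve$,
\[
|O_r|\ge C^{-1}r^3,\qquad\inf_{a\in\R}\|f-a\|_{O_r}\le Cr\|\nabla f\|_{O_{\Lambda r}} .
\]
Together with \eqref{sob}, this is all that Moser's proof of H\"older continuity \cite{Moser} uses. We recall the steps. Let $(K^\ve\nabla q,\nabla\psi)=0$ for all $\psi\in H_\rho$, where $\rho\le r_0$. Iteration based on \eqref{sob} gives $\sup_{O_{r/2}}f\le Cr^{-3/2}\|f\|_{O_r}$ for non-negative subsolutions $f$.

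Let $\Lambda\ve\le r\le\rho/(2\Lambda)$. Normalise $q$, replacing it by $1-q$ if necessary, so that $0\le q\le1$ in $O_{2\Lambda r}$ and $q\ge\frac12$ on half of $O_r$. The function $f=\log^+\frac1{2(q+\delta)}$, $\delta>0$, is a subsolution and vanishes on half of $O_r$. Testing with a squared cut-off divided by $q+\delta$ gives $\|\nabla f\|^2_{O_{\Lambda r}}\le Cr$. Hence $\|f\|_{O_r}\le Cr^{3/2}$ and $f\le C$ in $O_{r/2}$. Letting $\delta\to0$, we see that the oscillation of $q$ drops by a fixed factor from $O_{2\Lambda r}$ to $O_{r/2}$. Iteration and Caccioppoli's inequality give
\[
\|\nabla q\|_{O_r}\le C(r/\rho)^{1/2+\alpha_0}\|\nabla q\|_{O_\rho}\qquad(\ve\le r\le\rho\le r_0).
\]

By the Lax--Milgram lemma we can choose such a $q$ with $p-q\in H_\rho$, and then $\|\nabla(p-q)\|\le CN\rho^{1/2+\alpha}$. Therefore
\[
\|\nabla p\|_{O_r}\le C(r/\rho)^{1/2+\alpha_0}\|\nabla p\|_{O_\rho}+CN\rho^{1/2+\alpha}.
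\]
Take $r/\rho$ small and fixed, and iterate from $r_0$ down to the scale $\ve$.
\end{proof}

\begin{lemma}\label{vel}
Let {\bf(b)} hold, and let $\xi$, $\partial_t\xi$ and $\partial_t^2\xi$ be bounded. Put
\[
\alpha=\min\Big\{\frac1{10},\frac{\alpha_0}2,1-\frac2{q_0},\frac{\lambda-1}2\Big\}.
\]
Then the solution of \eqref{weak} satisfies $\|v(t)\|^2_{B_r(x)\cap G_f^\ve}\le Cr^{1+2\alpha}$ for $t\le T$ and $r\le1$.
\end{lemma}

\begin{proof}
Put $|\eta|_Q=\ve^{3/4}\|\eta\|_{L^4(Q)}$, so that
\begin{equation}\label{GN}
\|\eta\|_Q\le C|\eta|_Q\le C\|\eta\|_Q^{1/4}\|\eta\|_{1,Q}^{3/4}.
\end{equation}
For numbers $a_Q$ indexed by the cells define the norm
\[
[\![a_Q]\!]=\sup_{x,\ \ve\le r\le1}r^{-1/2-\alpha}\Big(\sum_{Q\cap B_r(x)\ne\emptyset}a_Q^2\Big)^{1/2},
\]
and let $M(t)=[\![\,|v(t)|_Q]\!]$. By Lemma~\ref{lin}(ii), $M$ is bounded for fixed $\ve$, and $\bar w=\partial_t\bar u$ is bounded in $L^\infty H^1\cap W^{1,\infty}L^2$ uniformly in $\ve$.

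\emph{Step 1: the wall velocity.} For $r\ge\ve$, summing over the cells that meet $B_r(x)$,
\[
\Big(\sum\|\bar w(t)\|_{1,Q}^2\Big)^{1/2}\le Cr\|\bar w(t)\|_{L^6}+C\ve\|\nabla\bar w(t)\|\le Cr .
\]
Put $\ell=\cL\bar w$. Lemma~\ref{ext}(iii) and the Cauchy--Schwarz inequality give
\[
\Big(\sum\|\ell(t)-\ell(s)\|_Q^2\Big)^{1/2}\le C\min\{r,|t-s|^{1/2}r^{1/2}\}\le C|t-s|^{2/5}r^{3/5}.
\]
Since $\alpha\le1/10$, we obtain
\begin{equation}\label{wall}
[\![\,\|\bar w(t)\|_{1,Q}]\!]+[\![\,\|\ell(t)\|_{1,Q}]\!]\le C,\qquad[\![\,\|\ell(t)-\ell(s)\|_Q]\!]\le C|t-s|^{2/5}.
\end{equation}

\emph{Step 2: the pressure.} For a.e.\ $t$, the choice $\Phi=(0,0,\psi)$ in \eqref{weak} gives
\[
(K^\ve\nabla p,\nabla\psi)=(\chi_ew+\chi_fv,\nabla\bar\psi)_G-\rho_p(\partial_tp,\psi)+(F_p,\psi)_{\partial G}.
\]
If $\psi\in H_r$ and $\ve\le r\le r_0$, then $\bar\psi$ vanishes outside $B_{Cr}(x)$. By \eqref{sob} and the trace embedding into $L^4(\partial G)$, the right-hand side is at most
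\[
C\big(r\|w\|_{L^6}+r^{1/2+\alpha}M(t)+r\|\partial_tp\|+r^{3/2-2/q_0}\|F_p\|_{L^{q_0}}\big)\|\nabla\psi\|.
\]
Lemmas~\ref{press} and~\ref{ext}(i) now give
\begin{equation}\label{gradp}
[\![\,\|\nabla\bar p(t)\|_Q]\!]\le C(1+M(t)).
\end{equation}

\emph{Step 3: the flow in one cell.} Let $\Pi$ be the $L^2$-projection onto the closure of $V_Q$. Let $A$ be the self-adjoint operator in this closure which is defined by the form $\ve^2\mu\rho_f^{-1}(\e(\cdot),\e(\cdot))_Q$ on $V_Q$. By Korn's inequality, $\|(1+A)^{1/2}\eta\|_Q$ is equivalent to $\|\eta\|_{1,Q}$. Thus $e^{-tA}$ is bounded on $V_Q$, and the spectral theorem and \eqref{GN} give, for $t\le T$,
\[
|e^{-tA}f|_Q\le Ct^{-3/8}\|f\|_Q,\qquad|e^{-tA}f|_Q\le Ct^{-7/8}\|f\|_{V_Q'},\qquad|Ae^{-tA}f|_Q\le Ct^{-11/8}\|f\|_Q .
\]
The function $y=v-\ell$ takes values in $V_Q$. Testing \eqref{weak} with $(0,\eta,0)$, $\eta\in V_Q$, we get $\partial_t(y+\Pi\ell)+Ay=f$, where
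\[
\rho_f\langle f,\eta\rangle=-(\nabla\bar p,\eta)_Q-\ve^2\mu(\e(\ell),\e(\eta))_Q,\qquad\|f\|_{V_Q'}\le C(\|\nabla\bar p\|_Q+\|\ell\|_{1,Q}).
\]
Solving this equation for each eigenfunction of $A$ yields
\[
y(t)=e^{-tA}y(0)+e^{-tA}\Pi(\ell(0)-\ell(t))+\int_0^te^{-(t-s)A}f(s)\,ds+\int_0^tAe^{-(t-s)A}\Pi(\ell(s)-\ell(t))\,ds .
\]

\emph{Step 4: conclusion.} Apply $[\![\,|\cdot|_Q]\!]$ to the last formula and use \eqref{v0}, \eqref{wall} and \eqref{gradp}. Since $2/5>3/8$, the second and fourth terms are bounded. Hence
\[
M(t)\le C+C\int_0^t(t-s)^{-7/8}M(s)\,ds .
\]
Iterating this inequality until the kernel is bounded and applying Gronwall's lemma gives $M\le C$. This proves the claim for $r\ge\ve$. If $r<\ve$, H\"older's inequality gives
\[
\|v\|^2_{B_r\cap G_f^\ve}\le C(r/\ve)^{3/2}\sum_{Q\cap B_\ve\ne\emptyset}|v|_Q^2\le C(r/\ve)^{3/2}\ve^{1+2\alpha}\le Cr^{1+2\alpha}.\qedhere
\]
\end{proof}

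In case (a) we set $\alpha=1/10$. For a measure $m$ on $\overline G$ let $[m]=\sup_{x,\,r\le1}r^{-1-2\alpha}m(B_r(x))$. We have $[\,|f|dx]\le C\|f\|$. The surface measures $d\sigma$ on $\partial G$ and $\ve\,d\sigma$ on $\Gamma^\ve$ also have bounded $[\,\cdot\,]$. Below, $\cW$ is one of $H^1(G)$, $\cW_b$, $\cW_c$. Measures have densities with respect to volume and to these surface measures, and $\Gamma^\ve$ occurs only when $\cW=\cW_b$. Part (i) of the next lemma is a trace inequality of the type found by Adams \cite{Adams}.

\begin{lemma}\label{max}
\begin{itemize}
\item[(i)] For $2\le q\le2+\alpha$ and $s=\frac32-\frac{1+2\alpha}q\in(0,1)$,
\[
\|\varphi\|_{L^q(m)}\le C[m]^{1/q}\|\varphi\|^{1-s}\|\varphi\|_\cW^s .
\]
\item[(ii)] Let $a$ be bounded and uniformly elliptic. Let $y\in L^2(t_0,t_1;\cW)\cap H^1(t_0,t_1;\cW')$, $t_1\le T$, satisfy
\[
\langle\partial_ty,\varphi\rangle+(a\nabla y,\nabla\varphi)=(J,\nabla\varphi)+\int\varphi\,d\nu_t\quad\text{for all }\varphi\in\cW,
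\]
where $[\,|J|^2dx]\le N^2$, $[\nu_t^+]\le N$ and $y(t_0)\le k$. Then $y\le k+CN(t_1-t_0)^\theta$, with $\theta=\theta(\alpha)>0$. Moreover, for each $\delta>0$ there is $\delta'>0$, independent of $\ve$, such that $\|(y-k)^+\|_{L^2L^2}\le\delta'$ implies $y\le k+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{ext}(i),(ii), extension and density, it suffices to treat smooth $\varphi$ on $\R^3$. Let $\varphi_j$, $j\ge0$, be the averages of $\varphi$ over the dyadic cubes of side $2^{-j}$. A function $f$ which is constant on these cubes satisfies $\|f\|_{L^q(m)}\le C[m]^{1/q}2^{js}\|f\|$. Apply this to $\varphi_0$ and to $\varphi_{j+1}-\varphi_j$, use $\|\varphi_{j+1}-\varphi_j\|\le C\min\{\|\varphi\|,2^{-j}\|\nabla\varphi\|\}$, and sum over $j$.

(ii) We may take $N=1$. Put $m_t=|J|^2dx+\nu_t^+$, $\tau=t_1-t_0$ and $q=2+\alpha$, so that $sq=2-\alpha/2$. For $H>0$ let
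\[
y_i=\big(y-k-H(1-2^{-i})\big)^+,\qquad I_i=\sup_t\|y_i\|^2+\int\|y_i\|_\cW^2dt .
\]
Testing with $y_i$ gives $I_i\le C\iint(1_{\{y_i>0\}}+y_i)\,dm_t\,dt$. With (i) this yields $I_0\le C\tau$. Since $y_i\ge2^{-i-1}H$ wherever $y_{i+1}>0$, it also yields
\[
I_{i+1}\le C2^{iq}(H^{-q}+H^{1-q})\iint y_i^q\,dm_t\,dt\le C2^{iq}(H^{-q}+H^{1-q})I_i^{1+\alpha/2}.
\]
Hence $I_i\to0$ if $(H^{-q}+H^{1-q})I_0^{\alpha/2}$ is small. This holds for $H=C\tau^\theta$ with $\theta=\alpha/(2q)$ and large $C$.

For the last claim take $H=\delta$. Since $sq<2$ and $I_0\le C$, part (i) shows that $\iint y_0^q\,dm_t\,dt$, and thus $I_1$, is small when $\|y_0\|_{L^2L^2}$ is small. Start the iteration from $i=1$.
\end{proof}

Given bounded non-negative functions $\beta\in L^2(0,T;\cW_b)^3$ and $\gamma\in L^2(0,T;\cW_c)$, the \emph{frozen problem} is obtained by substituting $(\beta,\gamma)$ for $(b,c)$ everywhere except in $\partial_tb$, $\nabla b$, $\partial_tc$ and $\nabla c$. We use this for both the microscopic and the macroscopic problem. The frozen problem is solved uniquely, first by Lemma~\ref{lin} and then by linear parabolic theory. Its solution $(b,c)$ is bounded in $L^2\cW\cap H^1\cW'$ in terms of $\sup\beta$ and $\sup\gamma$.

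\begin{proof}[Proof of Theorem~\ref{th1}(i)]
Since $h$ is bounded, so are $\xi$ and $\partial_t\xi$, and in case (b) also $\partial_t^2\xi$. Lemma~\ref{lin} bounds $\e(u)$ in $L^\infty L^2$. Estimate \eqref{morrey} is trivial in case (a) and follows from Lemma~\ref{vel} in case (b).

Let $Z(t)$ be one plus the supremum of all components of $(b,c)$ up to time $t$. By A5 and \eqref{morrey}, Lemma~\ref{max}(ii) applies to each component with $N=CZ(t_1)$, where $J=\chi_f\cG(v)c$ in the equation for $c$. Thus
\begin{equation}\label{step}
Z(t_1)\le Z(t_0)+C(t_1-t_0)^\theta Z(t_1).
\end{equation}
Finitely many short time steps give $Z(T)\le C$.

For existence, map $(\beta,\gamma)$ to the solution of the frozen problem with the arguments $\min\{\beta^+,M\}$ and $\min\{\gamma^+,M\}$. This map preserves a ball of $L^2\cW\cap H^1\cW'$, which is convex and compact in $L^2$. On this ball $L^2$-convergence implies convergence of traces, by Lemma~\ref{max}(i). So the map is continuous by Lemma~\ref{lin}(iii) and uniqueness for the frozen problem. Schauder's theorem gives a fixed point. It is non-negative, as one sees by testing with the negative parts and using the sign conditions in A5. It is bounded by Lemma~\ref{max}(ii), and it satisfies \eqref{step} with $C$ independent of $M$. For large $M$ it is therefore a weak solution.
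\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Take a periodic array of balls, $0\in G$, $\widetilde\Gamma=\emptyset$, $D_e=D_f=1$, $c_0=1$, constant $\widetilde\bE$, and zero reaction terms and boundary data. Fix one unscaled ball $Q$ and a large number $a$. The domain of the operator $A$ on $Q$ is dense in the solenoidal $L^2$ fields, so it contains $V_a$ with $\|V_a-e_1\|_Q\le1/a$. Put $w_0=0$. Let $v_0=a\ve^{-1}V_a(x/\ve)$ in $\ve Q$ and $v_0=0$ in the other cells. Define $p_0$ and $u_0$ by
\begin{align*}
(K^\ve\nabla p_0,\nabla\psi)+(p_0,\psi)&=(v_0,\nabla\bar\psi),\\
(\bE\e(u_0),\e(\phi))+(u_0,\phi)&=\rho_f(Av_0,\cL\bar\phi)-\ve^2\mu(\e(v_0),\e(\cL\bar\phi)).
\end{align*}
For $\Phi\in\sV$ we have $\eta-\cL\bar\phi\in V_{\ve Q}$. Hence \eqref{compat} holds with the constant $C_a\ve^{1/2}$, which also bounds $\|u_0\|_{H^1}+\|Y_0\|_\sV$. Lemma~\ref{lin}(ii) gives $\|v(t)-v_0\|\le C_a\ve^{1/2}t$.

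The function $\tilde c(s,y)=c(\ve^2s,\ve y)$ solves $\partial_s\tilde c=\Delta\tilde c-\dv(B\tilde c)$, where $\|B(s)-ae_1\chi_Q\|\le2$ for $s\le1$ and $\ve\le\ve(a)$. Let $S=\sup\tilde c$. A fixed test function equal to $y_1$ on $Q$ gives
\[
a\int_0^1\!\int_Q\tilde c\le CS .
\]
A cut-off equal to one on $Q$ and supported in its $\delta$-neighbourhood gives $\int_Q\tilde c(s)\ge|Q|-CS\delta$ for $s\le\delta^2$. Therefore $|Q|\le CS(\delta+a^{-1}\delta^{-2})$, and the choice $\delta=a^{-1/3}$ yields $S\ge C^{-1}a^{1/3}$. Finally let $a\to\infty$ so slowly that $\ve\le\ve(a)$ and $C_a\le|\log\ve|$. The integral in \eqref{v0} is then at most $\ve\log^2\ve$.
\end{proof}

\section{Convergence results}\label{s:conv}

We treat the original and the periodized tissues together. Let $[y]_L\in(-L/2,L/2]^3$ be $y$ modulo $L\mathbb Z^3$, and let $[y]_\infty=y$. A sequence $(\ve_n,L_n)$ with $\ve_n\to0$ is \emph{admissible} if either $L_n\equiv\infty$, or $L_n\to\infty$ and $\ve_nL_n\to0$. The $n$-th tissue has period $L_n$ and is scaled by $\ve_n$. For a function $\psi$ on $\Omega$ put
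\[
\psi^n(x)=\psi(\T_{[x/\ve_n]_{L_n}}\omega).
\]

Fix countable sets of test fields which are dense in $\cV$, in $\mathcal X$, and in the orthogonal complements of their graphs $\{(z,\nabla_\omega z)\}$. Fix also a countable set of mollified bounded functions which is dense in $H^1(\Omega)$. Let $\mathcal D\subset L^\infty(\Omega)$ be a countable algebra over $\mathbb Q$ which is dense in $L^2(\Omega)$. We require it to contain the mollified functions and their derivatives, $\chi_f$, $s_\Gamma$, and the entries of $\widetilde K$, $\widetilde\bE(\cdot,\xi)$ and $\partial_\xi\widetilde\bE(\cdot,\xi)$ for rational $\xi$.

A realisation is \emph{typical} if the almost sure properties of these fields hold along it, and Birkhoff's theorem holds for all $\psi\in\mathcal D$ and all $|\Psi-\psi|^2$, where $\Psi$ is a component of a test field or of its gradient. For each such function $f$ we have $\int_Gf^n\varphi\to\E f\int_G\varphi$ for $\varphi\in C(\overline G)$. When $L_n<\infty$ this is true because $f^n$ is $\ve_nL_n$-periodic and its mean tends to $\E f$. In a periodic medium every realisation is typical.

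\begin{definition}[cf.\ \cite{ZP}]
A bounded sequence $f_n$ in $L^2(G_T)$ converges two-scale to $f\in L^2(G_T\times\Omega)$ if $\int_{G_T}f_n\varphi\psi^n\to\int_{G_T}\E[f\psi]\varphi$ for all $\varphi\in C(\overline{G_T})$ and $\psi\in\mathcal D$. It converges strongly two-scale if also $\|f_n\|\to\|f\|$. The same terms are used for functions independent of $t$.
\end{definition}

Bounded sequences have two-scale convergent subsequences. Strong convergence means that $\|f_n-\Psi^n\|\to\|f-\Psi\|$ for all finite sums $\Psi=\sum\varphi_i\psi_i$. Consequently one can pass to the limit in the product of a weakly and a strongly convergent sequence.

The cells of the $n$-th tissue agree with the set $\{\chi_f^n=1\}$ outside an $O(\ve_n)$-neighbourhood of $\partial G$ and of the faces of the periodicity cubes. The volume of this neighbourhood tends to zero. Choose cut-offs $0\le\pi_n\le1$ which vanish on it, satisfy $\ve_n|\nabla\pi_n|\le C$, and equal one outside a set of vanishing measure. For smooth $\varphi$ and a mollified $\psi$ we have
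\begin{equation}\label{test1}
\nabla(\ve_n\pi_n\varphi\psi^n)\to\varphi\nabla_\omega\psi\quad\text{strongly two-scale}.
\end{equation}
For a test field $\eta$, let $\eta^n_\varphi$ equal $\varphi(t,x_Q)\eta^n$ on each cell $Q$, where $x_Q\in Q$, and zero elsewhere. For $\eta$ in $\cV$ or $\mathcal X$ this function lies in $V_Q$ or $X_Q$ on each cell, and
\begin{equation}\label{test2}
(\eta^n_\varphi,\ve_n\nabla\eta^n_\varphi)\to(\varphi\eta,\varphi\nabla_\omega\eta)\quad\text{strongly two-scale}.
\end{equation}

\begin{lemma}\label{comp}
\begin{itemize}
\item[(i)] If $y_n\rightharpoonup y$ in $L^2(0,T;H^1(G))$, then $y_n\to y$ two-scale. Every two-scale limit of $\nabla y_n$ lies in $\nabla y+L^2(G_T;\pot)$.
\item[(ii)] Let $z_n$ vanish in the walls, take values in $V_Q$ on each cell, and satisfy $\|z_n\|+\ve_n\|\nabla z_n\|\le C$. Then every two-scale limit of $(z_n,\ve_n\nabla z_n)$ has the form $(z,\nabla_\omega z)$ with $z\in L^2(G_T;\cV)$. The same holds for $X_Q$ and $\mathcal X$.
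\item[(iii)] Let $f_n\to f$ strongly two-scale, and let $\beta_n\to\beta$ boundedly and in measure. If $g$ has the Lipschitz properties of $g_e$, then $g(\beta_n,f_n)\to g(\beta,f)$ two-scale. Moreover $\widetilde\bE^n(\beta_n)f_n\to\widetilde\bE(\beta)f$ strongly two-scale, and likewise for $\partial_\xi\widetilde\bE$, $\widetilde K$ and $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Time averages of $y_n$ converge strongly in $L^2(G)$, which gives the first claim. For a mollified vector field $\psi$ and $\varphi\in C_0^\infty(G_T)$, integration by parts gives $\int\varphi\nabla y_n\cdot{\rm curl}(\ve_n\pi_n\psi^n)=O(\ve_n)$. So the limit of $\nabla y_n$ is curl free in $\omega$, and its mean is $\nabla y$. Curl free fields with zero mean belong to $\pot$, see \cite[Chapter 7]{JKO}.

(ii) By the ergodic theorem, the orthogonal projection onto the graph of $\cV$ acts cell by cell. A field $\Psi$ orthogonal to this graph therefore has realisations which are orthogonal to $\{(\eta,\nabla\eta):\eta\in V_Q\}$ on every cell. Hence $(z_n,\ve_n\nabla z_n)$ is orthogonal to $\Psi^n_\varphi$, and the limit is orthogonal to $\varphi\Psi$.

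(iii) Up to an arbitrarily small error in $L^1$, replace $f_n$ by a finite sum $\Psi^n$ and $\beta_n$ by a fixed continuous function. Then approximate $g$ uniformly by polynomials and use that $\mathcal D$ is an algebra. For the coefficients, approximate $\beta$ by step functions with rational values.
\end{proof}

\section{Macroscopic equations for the flow velocity and the deformation}\label{s:mech}

In this section and the next, the sequence $(\ve_n,L_n)$ is admissible, $\omega$ is typical, and the data converge. We are given functions $\xi_n$ with $\xi_n(0)=0$ such that $\xi_n\to\xi$ and $\partial_t\xi_n\to\partial_t\xi$ boundedly and in measure. Let $Y_n=(w_n,v_n,p_n)$ and $u_n$ solve \eqref{weak} in the $n$-th tissue with $\bE=\widetilde\bE^n(\xi_n)$.

\begin{lemma}\label{weaklim}
The sequences in \eqref{strong} converge two-scale to the stated limits, where $(u,z,p)$ is the solution of \eqref{Mmech} with the given $\xi$. Moreover $\bar u_n\to u$ in $L^2(G_T)$ and $\bar p_n\rightharpoonup p$ in $L^2(0,T;H^1(G))$.
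\end{lemma}

\begin{proof}
By Lemma~\ref{lin}(i), $\bar u_n$ is bounded in $L^\infty H^1\cap W^{1,\infty}L^2$ and $\bar p_n$ is bounded in $L^2H^1$. Pass to a subsequence with limits $u$ and $p$. Integration by parts in time shows that $\bar w_n\to w=\partial_tu$ two-scale. By Lemma~\ref{comp}(i), $\chi_e\e(u_n)$ has a two-scale limit $\Sigma\in\chi_e(\e(u)+(\pot)^3_{\rm sym})$, and $\nabla\bar p_n$ has a limit $P\in\nabla p+\pot$.

The function $\int_0^tv_n-\cL(\bar u_n-\bar u_n(0))$ lies in $V_Q$ on each cell. By Lemma~\ref{ext}(iii), the subtracted term differs from $\bar u_n-\bar u_n(0)$ by $O(\ve_n)$, and its gradient is bounded in $L^2$. Apply Lemma~\ref{comp}(ii) and differentiate the limit in time. Since $v_n$ and $\ve_n\nabla v_n$ are bounded in $L^2$, we obtain
\[
\chi_fv_n\to\chi_f(w+z),\qquad\ve_n\chi_f\nabla v_n\to\nabla_\omega z\quad\text{two-scale},\qquad z\in L^2(G_T;\cV).
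\]
The $L^\infty$ bounds in time pass to the limit.

First test \eqref{weak} with $(\phi_n,\cL\phi_n,0)$, where $\phi_n=\ve_n\pi_n\varphi\psi^n$ is as in \eqref{test1} and $\varphi\in C_0^\infty(G_T)$. This triple and its time derivative are $O(\ve_n)$ in $\sD$, so only the elastic term survives. It gives $\E[\widetilde\bE(\xi)\Sigma:\nabla_\omega\psi]=0$, that is, $\Sigma=\U(\xi)\e(u)$. In the same way, the test function $(0,0,\ve_n\pi_n\varphi\psi^n)$ gives $\E[(\chi_e\widetilde KP-w-z)\cdot\nabla_\omega\psi]=0$. Hence $P=P(\nabla p,z)$.

Next test with $(\phi,\cL\phi+\eta^n_\varphi,\psi)$, where $\phi,\psi,\varphi$ are smooth functions of $(t,x)$ vanishing at $t=T$, and $\eta\in\cV$ is a test field. By \eqref{test2} and Lemmas~\ref{ext}(iii) and~\ref{comp}(iii), the limit is the macroscopic form of \eqref{weak}, including the initial condition, with the test function $(\phi,\varphi\eta,\psi)$. Such triples span a dense subspace of $\sV^0$. By the uniqueness in Lemma~\ref{lin}, the whole sequence converges.
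\end{proof}

\section{Strong two-scale convergence of the strain and the velocity}\label{s:strong}

\begin{lemma}\label{stronglim}
The convergences \eqref{strong} are strong, and $\bar p_n\to p$ in $L^2(G_T)$.
\end{lemma}

\begin{proof}
Continue $\xi_n$ as a constant in time beyond $T$, and use \eqref{energy} on $(0,T+1)$ with large $k$. The weight is then bounded below on $(0,T)$. The right-hand side converges to that of the macroscopic identity, by the convergence of the data and the weak convergence of $\bar u_n$ and $\bar p_n$ in $L^2H^1$.

The left-hand side is a sum of positive quadratic forms in $\chi_ew_n$, $\chi_fv_n$, $\chi_ep_n$, $\ve_n\chi_f\e(v_n)$, $\chi_e\nabla p_n$ and $\chi_e\e(u_n)$. By \eqref{d0} and \eqref{dE}, the corresponding forms of the two-scale limits add up to the macroscopic left-hand side. Each form is lower semicontinuous and the sum converges, so each form converges.

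Let $f_n$ be one of the six sequences, with limit $f$. Expand its form at $f_n-\Psi^n$, where $\Psi$ is a finite sum as in Section~\ref{s:conv}, and use Lemma~\ref{comp}(iii). This gives $\limsup\|f_n-\Psi^n\|_{G_T}\le C\|f-\Psi\|$, which implies strong convergence. In particular $\|\chi_e(p_n-p)\|\to0$, and Lemma~\ref{ext}(i),(ii) gives $\bar p_n\to p$.
\end{proof}

We record three consequences. First, the same test functions and the same comparison of energies apply to the stationary problems \eqref{rest}. These data therefore converge along every admissible sequence, and $u_0,p_0$ solve the homogenized versions of \eqref{rest}.

Second, take any macroscopic solution and put $\xi_n=\xi$. The solution inherits the estimates of Lemmas~\ref{lin} and~\ref{vel}. Since $|u^{\rm eff}|^2\le C\E[\chi_f|\cG(v)|^2]$, we obtain
\begin{equation}\label{inherit}
\operatorname*{ess\,sup}_t\,[\,|u^{\rm eff}|^2dx]\le C,\qquad\text{and in case (b)}\quad\|\partial_tu\|_{L^\infty H^1}\le C .
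\end{equation}
The constant depends on the solution only through $\sup h(b_3)$. Hence Lemma~\ref{max} and \eqref{step} apply to macroscopic solutions as well.

Third, in case (b) the cell pressure is recovered from
\[
(p_f-\bar p,\dv\eta)_Q=\rho_f(\partial_tv,\eta)_Q+\ve^2\mu(\e(v),\e(\eta))_Q+(\nabla\bar p,\eta)_Q\qquad(\Pi_\tau\eta=0\text{ on }\partial Q).
\]
Using $\eta_Q$ we can solve $\dv\eta=p_f-\bar p$ with $\|\eta\|_{1,Q}\le C\ve\|p_f-\bar p\|_Q$. Thus $\|p_f^\ve-\bar p^\ve\|_{G_f^\ve}\le C\ve$. In case (a) the same holds after integration in time.

\section{Macroscopic equations for $b$ and $c$}\label{s:chem}

\begin{lemma}\label{frozen}
Let $(\ve_n,L_n)$ be admissible, let $\omega$ be typical, and let the data converge. Let $(\beta_n,\gamma_n)$ be non-negative and bounded in $L^\infty\cap L^2\cW$. Suppose that $\|\chi_e(\beta_n-\beta)\|_{G_T}+\|\gamma_n-\gamma\|_{G_T}\to0$, where $\beta,\gamma\in L^2(0,T;H^1(G))$. Then the solutions of the frozen microscopic problems converge, in the sense of Theorem~\ref{th1}(ii), to the solution of the frozen macroscopic problem with the arguments $(\beta,\gamma)$.
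\end{lemma}

\begin{proof}
Extend $\beta_n$ by $\beta$ to the cells. Lemmas~\ref{weaklim} and~\ref{stronglim} then apply to the mechanical part.

\emph{Compactness.} The solutions $(b_n,c_n)$ are bounded in $L^2\cW\cap H^1\cW'$. Along a subsequence, $\bar b_n\rightharpoonup b$ and $\bar c_n\rightharpoonup c$ in $L^2H^1$. By the Aubin--Lions lemma, $\chi_eb_n\to\vartheta_eb$ strongly in $L^2(0,T;H^1(G)')$. Hence
\[
\int_{G_T}\chi_e|b_n|^2=\langle\chi_eb_n,\bar b_n\rangle\to\vartheta_e\int_{G_T}|b|^2 .
\]
It follows that $\|\chi_e(b_n-b)\|\to0$, and so $\bar b_n\to b$ in $L^2(G_T)$. The same argument and $\|c_n-\bar c_n\|\le C\ve_n$ give $c_n\to c$.

By Lemma~\ref{comp}(i), $\nabla\bar b_{n,j}$ has a two-scale limit $B_j\in\nabla b_j+\pot$. Applying Lemma~\ref{comp}(i) to $\bar c_n$ and Lemma~\ref{comp}(ii) to $\ve_n^{-1}(c_n-\bar c_n)$, we see that $\nabla c_n$ has a limit $C_1\in\nabla c+\potG$.

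\emph{Nonlinear terms.} The reaction terms and $\chi_f\cG(v_n)\gamma_n$ converge two-scale by Lemmas~\ref{stronglim} and~\ref{comp}(iii). By Lemma~\ref{max}(i) with $q=2$, we may replace $(\beta_n,\gamma_n)$ by $(\beta,\gamma)$ in all surface integrals. For $f\in H^1(G)$, comparison of the means over $Q$ and $\partial Q$ gives
\[
\Big|\ve_n\int_{\Gamma^{\ve_n}}f\,d\sigma-\int_{G_f^{\ve_n}}s_\Gamma^nf\,dx\Big|\le C\ve_n\|\nabla f\| .
\]
So the membrane term converges to $\vartheta_\Gamma\int R(\beta)\varphi$.

\emph{Fluxes.} The test functions \eqref{test1} show that $\chi_eB_j$ is orthogonal to $\pot$. Hence $\E[\chi_eB_j]=A^{\rm hom}\nabla b_j$. In the equation for $c_n$ use \eqref{test1} and also $\ve_n\eta^n_\varphi$ with $\eta\in\mathcal X$. They show that the limit flux $J=DC_1-\chi_f\cG(v)\gamma$ is orthogonal to $\potG$. Since $N^j-e_j$ and $C_1-\nabla c$ lie in this space,
\[
\E[J]\cdot e_j=\E[J\cdot N^j]=\E[D\nabla c\cdot N^j]-\gamma\,\E[\chi_f\cG(v)\cdot N^j]=(D^{\rm eff}\nabla c-u^{\rm eff}\gamma)_j .
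\]
Smooth test functions of $(t,x)$ now give the frozen form of \eqref{Mchem}, with its boundary and initial conditions. Its solution is unique, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}(ii)]
By part (i), the solutions $(b^\ve,c^\ve)$ are bounded in $L^\infty\cap L^2\cW\cap H^1\cW'$. The compactness argument above gives a subsequence converging in $L^2$ to some $(b,c)$. Each $(b^\ve,c^\ve)$ solves the frozen problem with itself as the argument. By Lemma~\ref{frozen}, so does $(b,c)$.
\end{proof}

\section{Well-posedness of the macroscopic problem}\label{s:well}

\begin{proof}[Proof of Theorem~\ref{th2}]
(i) For $M\ge\|b_0\|_{L^\infty}$, call a problem \emph{truncated} if $h(s)$ is replaced by $h(\min\{s,M+2\})$. By Theorem~\ref{th1}(i), \eqref{inherit} and Lemma~\ref{max}(ii), all truncated solutions up to time $T$, microscopic or macroscopic, satisfy
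\begin{equation}\label{run}
\sup_{[0,t+\tau]}b_3\le\sup_{[0,t]}b_3+C_M\tau^\theta .
\end{equation}
A solution of the original problem satisfies \eqref{run} with a constant depending on the solution, so its running maximum is continuous. The two problems coincide as long as $b_3\le M+2$. The choice $M=\|b_0\|_{L^\infty}$ shows that $T_*>0$.

Now let $T<T_*$, and let $M$ be a bound as in the definition of $T_*$. By continuity, every truncated macroscopic solution has $b_3\le M$. We claim that, for small $\ve$, every truncated microscopic solution on an interval $(0,T')$, $T'\le T$, has $b_3^\ve\le M+1$.

If not, there are counterexamples on intervals $(0,T_n)$ with $\ve_n\to0$ and $T_n\to T'$. By \eqref{run}, $T'>0$. Fix $\tau<T'$ with $C_M(2\tau)^\theta<1/2$. On $(0,T'-\tau)$ a subsequence converges to a truncated macroscopic solution, so $(b_3^{\ve_n}-M)^+\to0$ in $L^2$. By the last statement of Lemma~\ref{max}(ii), $b_3^{\ve_n}\le M+1/2$ there for large $n$. Then \eqref{run} gives a contradiction.

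Thus for small $\ve$ the original and the truncated problems have the same solutions, and Theorem~\ref{th1} applies.

(ii) In the first case, Lemma~\ref{max}(ii) gives \eqref{step} for $b_3$ alone, with a constant independent of the solution.

In the second case we use the duality method for reaction-diffusion systems, see \cite{Pierre}. Let $\mathcal A=-\vartheta_e^{-1}\dv(A^{\rm hom}\nabla\,\cdot)$ with Neumann conditions, and let $Z(t)=\|b\|_{L^3(G_t)}$. A bounded inflow through $\partial G$ contributes a bounded function, by Lemma~\ref{max}(ii). The comparison principle and $\|e^{-t\mathcal A}\|_{L^3\to L^\infty}\le Ct^{-1/2}$ therefore give
\[
b_1(t)+b_3(t)\le C(1+Z(t)).
\]
The function $y=b_2+2b_3$ has bounded inflow and satisfies
\[
\partial_ty+D_b^{22}\mathcal Ay\le C(1+|b|)+2(D_b^{22}-D_b^{33})\mathcal Ab_3 .
\]
The semigroup $e^{-t\mathcal A}$ is symmetric and contractive on every $L^q$. By \cite{Lamberton}, the map $f\mapsto\int_0^t\mathcal Ae^{-(t-s)\mathcal A}f(s)\,ds$ is then bounded on $L^3(G_T)$. Together these bounds give $Z(t)^3\le C+C\int_0^tZ(s)^3ds$. So $Z$, and hence $b_3$, is bounded on every finite interval.

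(iii) Let two solutions agree up to the time $t_0\ge0$. Denote their difference by $\delta$, and put $m(t)=\|\delta b\|_{L^\infty(G_t)}$. The difference $\delta Y$ solves \eqref{weak} with zero data and the load $\phi\mapsto-(\delta\bE^{\rm hom}\e(u),\e(\phi))$, where $u$ belongs to one of the solutions. We have $|\delta\bE^{\rm hom}|+|\partial_t\delta\bE^{\rm hom}|\le Cm(t)$. By \eqref{inherit} and Lemma~\ref{lin}(i),
\[
\|\delta Y(t)\|_{\sH^0}+\|\e(\delta u)(t)\|\le Cm(t),\qquad\text{and so}\qquad\|\delta u^{\rm eff}(t)\|\le Cm(t).
\]
Test the equation for $\delta c$ with $\delta c$. The terms $\int(|u^{\rm eff}|^2+|\e(u)|)|\delta c|^2$ and $\int_{\partial G}|\delta c|^2$ are absorbed by Lemma~\ref{max}(i) with $q=2$. Gronwall's lemma gives $\|\delta c(t)\|\le Cm(t)$.

By A5, the sources in the equation for $\delta b$ are now bounded by $Cm(t)$, in $L^\infty L^2$ in the interior and in $L^\infty$ on the boundary. If $D_b$ is constant, Lemma~\ref{max}(ii) applied to $\pm\delta b_j$ gives $m(t)\le C(t-t_0)^\theta m(t)$. Hence $m$ vanishes beyond $t_0$, and uniqueness follows.

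Otherwise there is the additional flux $J=\delta D_b\,A^{\rm hom}\nabla b$, and we use three classical facts about conormal problems. First, since $b_0$ is Lipschitz, the interior source lies in $L^\infty L^2$ and the boundary source is bounded, $b_3$ is continuous on $\overline{G_T}$ \cite[Chapter III]{DiB}. Second, for continuous coefficients in a $C^1$ domain, right-hand sides in $L^6(0,T;W^{1,6/5}(G)')$ give $\nabla b\in L^6(G_T)$ \cite{BW}. Third, since $6>5$, a flux $J$ contributes at most $C\|J\|_{L^6}$ to the supremum of the solution \cite[Chapter III]{LSU}. Therefore
\[
m(t)\le C\big((t-t_0)^\theta+\|\nabla b\|_{L^6((t_0,t)\times G)}\big)m(t),
\]
and we conclude as before.
\end{proof}

\section{Convergence of the periodization method}\label{s:per}

\begin{proof}[Proof of Theorem~\ref{th3}]
First let $h$ be bounded. Theorem~\ref{th1}, applied to the periodized tissue, provides a macroscopic solution for each $L$. All constants in Section~\ref{s:apriori} are independent of $L$. By \eqref{inherit} and \eqref{step}, any solutions $(b^L,c^L)$ are bounded in $L^\infty\cap L^2H^1\cap H^1(H^1)'$. So along a subsequence $L_n\to\infty$ they converge in $L^2(G_T)$ to some $(b,c)$.

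Fix $n$. In the tissue with period $L_n$, consider the frozen microscopic problem with the arguments $(b^{L_n},c^{L_n})$. Apply Lemma~\ref{frozen} to this periodic medium. As $\ve\to0$, the solution converges to $(u^{L_n},p^{L_n},b^{L_n},c^{L_n})$. Choose $\ve_n\le L_n^{-2}$ so that the distance between the two in $L^2(G_T)$ is at most $1/n$.

The sequence $(\ve_n,L_n)$ is admissible, and the data \eqref{rest} converge along it. Apply Lemma~\ref{frozen} again, now to the random medium. The same microscopic solutions converge to the solution of the frozen macroscopic problem with the arguments $(b,c)$. Hence $(u^{L_n},p^{L_n},b^{L_n},c^{L_n})$ has the same limit. In particular, the last two components of this limit are $(b,c)$, so it solves \eqref{Mmech}--\eqref{Mchem}.

For general $h$ and $T<T_*$, repeat the truncation argument from the proof of Theorem~\ref{th2}(i) with $b^L$ in place of $b^\ve$. That argument uses only \eqref{run}, Lemma~\ref{max}(ii), and the convergence just proved.
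\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACDP} E. Acerbi, V. Chiad\`o Piat, G. Dal Maso, D. Percivale, An extension theorem from connected sets, and homogenization in general periodic domains, \emph{Nonlinear Anal.} 18 (1992), 481--496.
\bibitem{Adams} D. R. Adams, Traces of potentials arising from translation invariant operators, \emph{Ann. Scuola Norm. Sup. Pisa} 25 (1971), 203--217.
\bibitem{BCCV} P. Bella, M. Capoferri, M. Cherdantsev, I. Vel\v ci\'c, Quantitative estimates for high-contrast random media, arXiv:2502.09493.
\bibitem{BDG} E. Bonhomme, M. Duerinckx, A. Gloria, Homogenization of the stochastic double-porosity model, arXiv:2502.02847.
\bibitem{BP} A. Bourgeat, A. Piatnitski, Approximations of effective coefficients in stochastic homogenization, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004), 153--165.
\bibitem{BW} S.-S. Byun, L. Wang, $L^p$ estimates for parabolic equations in Reifenberg domains, \emph{J. Funct. Anal.} 223 (2005), 44--85.
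\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
\bibitem{FKV} E. Fabes, C. Kenig, G. Verchota, The Dirichlet problem for the Stokes system on Lipschitz domains, \emph{Duke Math. J.} 57 (1988), 769--793.
\bibitem{Heida} M. Heida, Stochastic homogenization on perforated domains I: Extension operators, arXiv:2105.10945.
\bibitem{JMN} W. J\"ager, A. Mikeli\'c, M. Neuss-Radu, Homogenization limit of a model system for interaction of flow, chemical reactions, and mechanics in cell tissues, \emph{SIAM J. Math. Anal.} 43 (2011), 1390--1435.
\bibitem{JKO} V. Jikov, S. Kozlov, O. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.
\bibitem{LSU} O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, AMS, 1968.
\bibitem{Lamberton} D. Lamberton, \'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$, \emph{J. Funct. Anal.} 72 (1987), 252--262.
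\bibitem{LY} B. Li, C. Yang, Uniform BMO estimate of parabolic equations and global well-posedness of the thermistor problem, \emph{Forum Math. Sigma} 3 (2015), e26.
\bibitem{Moser} J. Moser, A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 13 (1960), 457--468.
\bibitem{PP17} A. Piatnitski, M. Ptashnyk, Homogenization of biomechanical models for plant tissues, \emph{Multiscale Model. Simul.} 15 (2017), 339--387.
\bibitem{PP20} A. Piatnitski, M. Ptashnyk, Homogenization of biomechanical models of plant tissues with randomly distributed cells, \emph{Nonlinearity} 33 (2020). Statements and numbering refer to arXiv:1909.04712.
\bibitem{Pierre} M. Pierre, Global existence in reaction-diffusion systems with control of mass: a survey, \emph{Milan J. Math.} 78 (2010), 417--455.
\bibitem{Pt26} M. Ptashnyk, Locally periodic homogenization of multiscale models for plant tissue biomechanics, arXiv:2606.20939.
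\bibitem{YL} G. Yuan, Z. Liu, Existence and uniqueness of the $C^\alpha$ solution for the thermistor problem with mixed boundary value, \emph{SIAM J. Math. Anal.} 25 (1994), 1157--1166.
\bibitem{ZP} V. Zhikov, A. Piatnitski, Homogenization of random singular structures and random measures, \emph{Izv. Math.} 70 (2006), 19--67.
\end{thebibliography}

\end{document}
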